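\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[linktocpage=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
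\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Aa}{\mathbb A}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\U}{\mathbf U}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\zero}{{\bar 0}}
\newcommand{\one}{{\bar 1}}
\newcommand{\bu}{\bullet}
\newcommand{\va}{\varsigma}
\allowdisplaybreaks

\begin{document}

\title[Quantum supersymmetric pairs with Clifford coefficients]{Quantum supersymmetric pairs\\ with Clifford coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 17B10}
\keywords{Quantum supergroups, quantum symmetric pairs, real forms, $K$-matrices}

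\begin{abstract}
We quantize the supersymmetric pair of every automorphism $\theta$ of a basic Lie superalgebra $\g$ which preserves the invariant form and squares to the identity or to the parity automorphism. The second case consists of the Cartan automorphisms of real forms and includes the Chevalley automorphism. For each $\theta$ we construct a universal $K$-matrix with coefficients in a Clifford algebra $\Cl_d$, and a coideal subalgebra of $\Cl_d\otimes\U_q(\g)$ which specializes to $\Cl_d\otimes U(\g^\theta)$. Here $d$ is the defect of the Iwasawa decomposition. For real forms we determine this algebra up to isomorphism, and we show that no Dynkin diagram allows a $K$-matrix with scalar coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A real semisimple Lie algebra is determined by its Cartan involution $\theta$, and hence by a symmetric pair $(\g,\g^\theta)$. Letzter \cite{Let99} quantized every such pair by a coideal subalgebra $\Ui$ of the quantum group $\U$, now called an $\imath$quantum group; see also \cite{Ko14}. These algebras carry universal $K$-matrices \cite{BW18,BK19,AV22}, which solve the reflection equation and underlie many of their applications.

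For a basic Lie superalgebra $\g$ there are two classes of pairs. Let $\delta$ be the parity automorphism. Serganova \cite{Ser83} classified the automorphisms with $\theta^2=1$ and those with $\theta^2=\delta$. It is the second class that corresponds to the real forms of $\g$; see also \cite{Ch13}. It contains the Chevalley automorphism and the Cartan automorphisms of the superconformal algebras. The Iwasawa decomposition fails throughout the second class, and also for some members of the first \cite{She22}.

Shen and Wang \cite{SW24}, following \cite{KY20,Sh22}, attached coideal subalgebras and quasi $K$-matrices to super Satake diagrams of all basic types, assuming that no black node is isotropic. Algethami, Mudrov and Stukopin \cite{AMS24,AMS26} treat the classical types and give some matrix solutions of the reflection equation. Presentations were obtained in \cite{CRZ26,CS26}. These works do not reach the fixed point subalgebras of real forms. When $\theta^2=\delta$, the algebra of \cite{SW24} is either excluded or deforms a subalgebra other than $\g^\theta$. The difficulty is visible at one isotropic simple root $\alpha$. The expected generator satisfies
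\begin{equation}\label{eq:obstruction}
(F+\va Eq^{-\alpha})^2=\va\,\frac{1-q^{-2\alpha}}{q-q^{-1}},
\end{equation}
so the subalgebra acquires a Cartan element which should not be there. For this reason split isotropic nodes are forbidden in \cite{SW24,CRZ26}.

\subsection{Goal}
Our aim is to quantize all pairs in both classes, together with their $K$-matrices. Throughout, $\g$ is one of $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$, with $\g_\one\ne0$, and $\theta$ is an automorphism of $\g$ such that
\begin{equation}\label{eq:theta}
\theta\text{ preserves the invariant form},\qquad \theta^2\in\{1,\delta\}.
\end{equation}
We write $\fk=\g^\theta$.

The remedy for \eqref{eq:obstruction} is to adjoin an odd element $\kappa$ with $\kappa^2=\va/(q-q^{-1})$. Then $F+\va Eq^{-\alpha}+\kappa q^{-\alpha}$ squares to a scalar. We show that this works in every rank. The Iwasawa decomposition of $\g$ falls short by some number $d$ of odd dimensions, and a Clifford algebra $\Cl_d$ on $d$ generators makes up for them.

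\subsection{Main results}
Choose a Borel subalgebra in Satake position for $\theta$ (Lemma~\ref{lem:satake}). Black nodes of any parity are allowed. It determines a Cartan subspace $\fa$ and a nilpotent subalgebra $\fu$, and we put
\[
d=\dim\g-\dim(\fk\oplus\fa\oplus\fu).
\]
Let $\U$ be the corresponding quantum supergroup, with $R$-matrix $R$. We first work over $\C[[t]]$, where $\hbar=t^2$ and $q=e^{\hbar/2}$. In Section~\ref{sec:twist} we lift $\theta$ to an automorphism $\psi$ of $\U$ which reverses the coproduct up to a twist $J$. Put $R^\psi=(\psi\otimes\id)(R)$.

\begin{introthm}[Theorem~\ref{thm:main}]\label{th:A}
For every $\theta$ satisfying \eqref{eq:theta} there are an even element $K\in\Cl_d\otimes\U$ with $K\equiv1\pmod t$, and a subalgebra $\Ui\subset\Cl_d\otimes\U$, such that:
\begin{enumerate}
\item $(\id\otimes\Delta)(K)=J\,K_2\,R^\psi K_1$, and $K$ solves the reflection equation;
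\item $(\id\otimes\Delta)(\Ui)\subset\Ui\otimes\U$;
\item $Ka=(\id\otimes\psi)(a)K$ for all $a\in\Ui$;
\item $\Ui$ is a flat deformation of $\Cl_d\otimes U(\fk)\subset\Cl_d\otimes U(\g)$.
\end{enumerate}
\end{introthm}

We have $d=0$ exactly when $\theta$ is an involution with an Iwasawa decomposition. In that case $\Ui$ is a coideal subalgebra of $\U$ itself, and the theorem supplies a universal $K$-matrix, whose construction was left for future work in \cite{SW24}. The main content of the theorem is the case $d>0$, which contains every real form. There $\fk$ is a reductive Lie algebra, and the structure of $\Ui$ can be determined completely.

\begin{introthm}[Theorem~\ref{thm:rigid}, Corollary~\ref{cor:real}]\label{th:B}
If $\theta^2=\delta$, then $\Ui\cong\big(\Cl_d\otimes U(\fk)\big)[[t]]$ as a superalgebra. In particular, every $\fk$-module, tensored with a spinor module, deforms to a $\Ui$-module.
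\end{introthm}

Formal power series are needed only in the proof. Let $\F\subset\C((t))$ be the field of series algebraic over $\C(q)$, and let $V$ be the quantized natural module (the adjoint module in the exceptional types).

\begin{introthm}[Theorem~\ref{thm:algebraic}]\label{th:C}
Assume that $\alpha$ is rational if $\g=D(2,1;\alpha)$. Then there is a $K$-matrix on the tensor powers of $V$ with coefficients in $\Cl_d\otimes\F$. It intertwines a finitely generated coideal subalgebra of $\Cl_d\otimes\U_\F$ whose specialization at $q=1$ is $\Cl_d\otimes U(\fk)$.
\end{introthm}

The Clifford algebra cannot be avoided.

\begin{introthm}[Theorem~\ref{thm:necessary}]\label{th:D}
Let $M\neq0$ be a finite-dimensional superspace. Suppose that the $\theta$-twisted reflection equation on $V$ has a solution $K\equiv1\pmod t$ with coefficients in $\End(M)$. If the Borel subalgebra is in Satake position, then $M$ is a $\Cl_d$-module. For an arbitrary Borel subalgebra, $M$ is a module over a Clifford algebra of rank at least $\frac12\dim\g_\one-\dim\fk_\one$. Thus no real form admits a scalar solution, for any Dynkin diagram.
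\end{introthm}

The proof of Theorem~\ref{th:A} does not use the explicit Serre relations. We first build an abstract comodule algebra which has the right size and a tensor $K$-matrix by construction. Near $q=1$ it is the tensor product of $\Cl_d$ and a possibly curved deformation of $U(\fk)$. The main step is to show that the curvature vanishes to all orders. For real forms this is forced by central elements which come from the $K$-matrix. For involutions we use exact Cartan elements together with Serganova's list.

Several ingredients have earlier sources. Twist pairs and tensor $K$-matrices are taken from Appel--Vlaar \cite{AV22,AV24}, and twisting by part of the $R$-matrix from Khoroshkin--Tolstoy \cite{KT94}. Our comodule algebra is a parabolic version of the reflection equation algebra \cite{DKM03}, with Sklyanin's coaction \cite{Sk88}. The closest antecedent is the theorem of Kolb and Yakimov \cite{KY20} that quasi-split symmetric pairs in a Heisenberg double always have the right size; see also \cite{KY26} and the $\imath$Hopf algebras of \cite{CRZ26}. The passage to $q=1$ combines Drinfeld's rescaling \cite{Dr87} with a form of Weinstein's splitting theorem \cite{We83}. Fermionic boundary degrees of freedom are familiar in physics \cite{GZ94}, and Grassmann-valued reflection matrices appear in \cite{Kar13}.

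We do not treat involutions which reverse the invariant form, such as that of $(\gl(n|n),\mathfrak q(n))$, nor the diagrams of \cite{SW24} with $\theta^2\notin\{1,\delta\}$. When $d=0$ we do not match our parameters with theirs.

\subsection{Organization}
Section~\ref{sec:pairs} contains the classical preliminaries. In Section~\ref{sec:twist} we quantize $\theta$. The comodule algebra is constructed and specialized in Section~\ref{sec:comodule}, and Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{sec:counit}. Theorems~\ref{th:C} and~\ref{th:D} are proved in Section~\ref{sec:coefficients}. In Section~\ref{sec:split} we give generators for the split real forms.

\section{Supersymmetric pairs}\label{sec:pairs}

In this section we adapt a Borel subalgebra to $\theta$ and interpret $d$ as the rank of a tensor. Tensor products, flips and commutators are always taken in the super sense.

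\subsection{Root datum}
Fix a nondegenerate even invariant form $(\cdot,\cdot)$ on $\g$ \cite{K77}; for $\gl(m|n)$ we take the supertrace form. Let $\Omega\in\g\otimes\g$ be its Casimir tensor. A Cartan subalgebra $\h$ and a base $\{\alpha_i\}_{i\in I}$ give $\g=\n^-\oplus\h\oplus\n^+$ and $\fb^\pm=\h\oplus\n^\pm$. Let $h_\mu\in\h$ be dual to $\mu\in\h^*$, and choose Chevalley generators with $(e_i,f_i)=1$. Since $\g$ is contragredient,
\begin{equation}\label{eq:contragredient}
\text{no nonzero element of $\n^+$ (resp.\ $\n^-$) commutes with all $f_i$ (resp.\ all $e_i$).}
\end{equation}
Let $\Omega_0$ and $\Omega^{-+}$ be the components of $\Omega$ in $\h\otimes\h$ and $\n^-\otimes\n^+$. The standard $r$-matrix is $r=\frac12\Omega_0+\Omega^{-+}$, so that $r+r_{21}=\Omega$.

For $\xi\in\g$ define $\xi^\flat\in\g^*$ by $(\id\otimes\xi^\flat)(\Omega)=\xi$. For $s\in\g\otimes\g$ put $s^\sharp(\xi)=(\id\otimes\xi^\flat)(s)$. Then $r_-:=r^\sharp$ and $r_+:=(r_{21})^\sharp$ are given by $r_\pm(\xi)=\xi_{\n^\pm}+\frac12\xi_\h$.

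\subsection{Satake position}

\begin{lemma}\label{lem:satake}
There are a $\theta$-stable Cartan subalgebra $\h$, a base, and a partition $I=I_\bu\sqcup I_\circ$ with the following properties. Let $\fp=\fl\oplus\fu$ be the standard parabolic subalgebra whose Levi factor $\fl\supset\h$ has simple roots $I_\bu$, let $\fu^-$ be opposite to $\fu$, and let $\fa=\{h\in\h\mid\theta h=-h\}$.
\begin{enumerate}
\item $\theta\alpha_j=\alpha_j$ for $j\in I_\bu$, and $\theta(\fu)=\fu^-$.
\item $\g_\zero=\fk_\zero\oplus\fa\oplus\fu_\zero$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $\theta^2=1$ on the reductive Lie algebra $\g_\zero$. Let $\fa$ be a Cartan subspace of its $(-1)$-eigenspace. A Cartan subalgebra $\h\supset\fa$ is $\theta$-stable and has $(-1)$-eigenspace $\fa$; see \cite[Ch.~37]{TY05}. Choose a linear function $\ell$ on the real span of the roots of $\g$ which satisfies $\ell\circ\theta=-\ell$ and vanishes only on the $\theta$-fixed roots. A small generic perturbation of $\ell$ defines a base. Put $I_\bu=\{j\mid\ell(\alpha_j)=0\}$. Then (1) is clear, and (2) is the complex Iwasawa decomposition of $\g_\zero$.
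\end{proof}

We say that such a Borel subalgebra is in \emph{Satake position}. We fix one, except in Lemma~\ref{lem:pi} and Theorem~\ref{thm:necessary}. The \emph{degree} of $\sum n_i\alpha_i$ is $\sum_{i\in I_\circ}n_i$. Note that $\theta(\fb^+)=(\fb^+\cap\fl)\oplus\fu^-$.

\subsection{The Iwasawa defect}
Define
\begin{equation}\label{eq:pi}
\tau=r+(\id\otimes\theta)(r_{21}),\qquad \pi=\big((\theta-\id)\otimes\id\big)(\tau).
\end{equation}
Since $\theta$ preserves $\Omega$, we have $\pi_{21}=-\pi$. Moreover $\tau^\sharp=r_-+r_+\theta^{-1}$ and $\pi^\sharp=(\theta-\id)\tau^\sharp$.

\begin{lemma}\label{lem:pi}
For any Borel subalgebra, $\tau^\sharp$ is the identity on $\fk$, we have $\ker\pi^\sharp=\fk\oplus\ker\tau^\sharp$, and $\ker\tau^\sharp\subset\fb^+$. In Satake position, $\ker\tau^\sharp=\fa\oplus\fu$.
\end{lemma}

\begin{proof}
The first claim holds because $r_-+r_+=\id$. The second follows from it, since $\ker\pi^\sharp=(\tau^\sharp)^{-1}(\fk)$. The equation $r_-\xi=-r_+\theta^{-1}\xi$ says that $\xi\in\fb^+\cap\theta(\fb^-)$ and $\xi_\h+(\theta^{-1}\xi)_\h=0$. In Satake position $\fb^+\cap\theta(\fb^-)=\h\oplus\fu$, and the last condition cuts $\h$ down to $\fa$.
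\end{proof}

Thus $\fk\oplus\fa\oplus\fu$ is the radical of $\pi$. By Lemma~\ref{lem:satake}(2), $\pi$ induces a nondegenerate symmetric form on a purely odd space of dimension
\[
d=\dim\g_\one-\dim\fk_\one-\dim\fu_\one .
\]
Let $\Cl_d$ be its Clifford superalgebra. If $\theta^2=1$, then $d$ is the dimension of the $(-1)$-eigenspace of $\theta$ on $\fl_\one$. If $\theta^2=\delta$, then $\fk_\one=0$ and $d=\frac12(\dim\g_\one+\dim\fl_\one)$.

\begin{example}
Some values of $d$ are listed below. In the third row the Satake diagram is an isotropic white node between two black nodes, which is excluded from the main theorems of \cite{SW24}.
\[
\begin{array}{|l|l|c|}\hline
\text{real form or involution}&\fk&d\\\hline
\gl(m|n,\mathbb R)&\so(m)\times\so(n)&mn\\
\osp(p,p'|2n,\mathbb R)&\so(p)\times\so(p')\times\gl(n)&(p+p')n\\
\gl(1|1,\mathbb H)&\fsl(2)\times\fsl(2)&4\\
\mathfrak u(2,2|4)&\gl(2)\times\gl(2)\times\gl(4)&16\\
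\theta=\delta&\g_\zero&\dim\g_\one\\\hline
\end{array}
\]
\end{example}

\subsection{Two-cocycles on $\fk$}
Write $\h^\theta=\h\cap\fk$.

\begin{lemma}\label{lem:cocycle}
Assume $\theta^2=1$. Let $\sigma$ be an even scalar $2$-cocycle on $\fk$ such that $\sigma(h,\xi)=0$ whenever $h\in\h^\theta$ and $\xi\in\fk$ commutes with $\h^\theta$. Then $\sigma$ is a coboundary.
\end{lemma}

\begin{proof}
By \cite{Ser83} (see also \cite{She22}), $\fk$ is $\g$, $\g_\zero$, or one of the following.
\begin{itemize}
\item In $\gl(m|n)$: $\gl(p|r)\times\gl(m-p|n-r)$, or an orthosymplectic subalgebra.
\item In $\osp(m|2n)$: $\osp(p|2r)\times\osp(m-p|2n-2r)$, or $\gl(\frac m2|n)$.
\item In $D(2,1;\alpha)\not\cong\osp(4|2)$: $\osp(2|2)\times\C$.
\item In $F(4)$: $\osp(2|4)\times\C$, $\fsl(1|4)$, or $D(2,1;2)\times\fsl(2)$.
\item In $G(3)$: $D(2,1;3)$, or $\osp(3|2)\times\fsl(2)$.
\end{itemize}
For $\gl(m|n)$ with $m\ne n$ one may also compose $\theta$ with the reflection in the centre. This adds or removes a direct factor $\C$.

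The group $H^2$ vanishes for $\gl(p|r)$ \cite{FL84}, and for simple basic Lie superalgebras not of type $A(n,n)$ \cite{IK01}. The K\"unneth formula therefore gives $H^2(\fk)=\Lambda^2(\fk/[\fk,\fk])^*$, and $\fk/[\fk,\fk]$ is purely even. Its dimension is at most $1$, except for $\gl\times\gl$ inside $\gl(m|n)$, where it is $2$. In that case the supertrace is $\theta$-invariant, so it is nonzero on $\h^\theta$. Hence in all cases
\[
\dim\fk/([\fk,\fk]+\h^\theta)\le1 .
\]

Write $\sigma$ as a coboundary plus an element $\sigma'\in\Lambda^2(\fk/[\fk,\fk])^*$. Coboundaries satisfy the hypothesis of the lemma, so $\sigma'$ does too. The centralizer of $\h^\theta$ surjects onto $\fk/[\fk,\fk]$, whence $\sigma'(\h^\theta,\fk)=0$. So $\sigma'$ descends to an even space of dimension at most $1$, and it is zero.
\end{proof}

\section{Quantization of the automorphism $\theta$}\label{sec:twist}

In this section we lift $\theta$ to the quantum supergroup. No braid group action is used, so isotropic black nodes need no separate treatment.

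\subsection{Quantum supergroups}\label{sec:U}
Modules over $\C[[\hbar]]$ and their tensor products are $\hbar$-adically complete. Put $q^\mu=e^{\hbar h_\mu/2}$. The Hopf superalgebra $\U$ is generated by $\h$ and $E_i,F_i$ $(i\in I)$. The elements of $\h$ commute and are primitive, $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$, and
\begin{equation}\label{eq:U}
\begin{gathered}
{}[E_i,F_j]=\delta_{ij}\frac{q^{\alpha_i}-q^{-\alpha_i}}{q-q^{-1}},\\
\Delta(E_i)=E_i\otimes1+q^{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes q^{-\alpha_i}+1\otimes F_i.
\end{gathered}
\end{equation}
The remaining relations are Serre relations among the $E_i$ and among the $F_i$. We use the following facts, valid for every base \cite{KT91,Ya94,Ge07}.
\begin{enumerate}
\item[(U1)] $\U$ is topologically free, $\U/\hbar\U=U(\g)$, and $\U\cong\U^-\otimes\U^0\otimes\U^+$ with $\U^0=S(\h)[[\hbar]]$. The algebras $\U^\pm$ are the quotients of free algebras by the radical of the usual Hopf pairing.
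\item[(U2)] There is an element $R=q^{\Omega_0}\sum_{\mu\geq0}\Theta_\mu$, with $\Theta_\mu\in\U^-_{-\mu}\otimes\U^+_\mu$ the canonical element of that pairing, such that
\[
R\Delta=\Delta^{\op}R,\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\]
We have $\Theta_0=1$, $\Theta_{\alpha_i}=(q-q^{-1})F_i\otimes E_i$, and $R\equiv1+\hbar r\pmod{\hbar^2}$.
\item[(U3)] Each simple highest weight $\g$-module deforms to a $\U$-module with the same character.
\end{enumerate}
Let $\bar V$ be the natural module of $\gl$ or $\osp$, or the adjoint module in the exceptional types. It is simple and faithful. Let $V$ be its deformation.

\subsection{The twist pair}
Let $\U_\fl\subset\PP\subset\U$ be the closed Hopf subalgebras which deform $U(\fl)\subset U(\fp)$. Both contain $\h$ and the $E_j,F_j$ with $j\in I_\bu$, and $\PP$ also contains the remaining $E_i$. Let $R_\bu$ be the part of $R$ in which $\mu$ has degree $0$. It is an $R$-matrix for $\U_\fl$, and so it is a Drinfeld twist. Put $J=(R_\bu)_{21}$.

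\begin{proposition}\label{prop:twist}
There is an algebra automorphism $\psi$ of $\U$, equal to $\theta$ on $\h$ and congruent to $\theta$ modulo $\hbar$, such that
\begin{equation}\label{eq:twist}
\Delta\psi(x)=J\,(\psi\otimes\psi)\big(\Delta^{\op}(x)\big)J^{-1},\qquad
(\psi\otimes\psi)(R)=J^{-1}R_{21}J_{21}.
\end{equation}
Moreover $R^\psi=(\psi\otimes\id)(R)$ lies in $\PP\otimes\PP$.
\end{proposition}

\begin{proof}
Put $\Delta'=R_\bu^{-1}\Delta^{\op}R_\bu$ and $R'=J^{-1}R_{21}J_{21}$. As a twist of $(\U,\Delta^{\op},R_{21})$, the triple $(\U,\Delta',R')$ is quasitriangular. The elements of $\h$ are primitive for $\Delta'$, and $R'\equiv1+\hbar(\theta\otimes\theta)(r)\pmod{\hbar^2}$. We must find an isomorphism $\psi\colon(\U,\Delta,R)\to(\U,\Delta',R')$.

Put $\beta_i=\theta\alpha_i$, and let $Q'$ be the monoid generated by the $\beta_i$. For an element of $\U\otimes\U$ of weight zero, a subscript $\mu$ denotes its component of weight $(-\mu,\mu)$. We use repeatedly that the primitive elements of $U(\g)$ form $\g$.

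\emph{Step 1: $R'_0=q^{\Omega_0}$, and $R'_\mu=0$ unless $\mu\in Q'$.}
The part of $R'$ of degree $0$ is $R_\bu$, and all other components have negative degree. This proves the claim in degrees $\geq0$. Suppose it fails for some $\mu$ of negative degree, chosen so that $R'_\mu=\hbar^kD$ with $D\not\equiv0\pmod\hbar$ and $k$ minimal. In $(\id\otimes\Delta')R'=R'_{13}R'_{12}$, take the terms of order $\hbar^k$ whose first factor has weight $-\mu$. Products of terms of lower order do not contribute, since $Q'$ is a monoid. So the second factor of $D$ is primitive modulo $\hbar$, and $\mu$ is a root. But roots of negative degree lie in $Q'$, a contradiction.

\emph{Step 2: generators.}
Write $R'=q^{\Omega_0}\Theta'$. The coproduct identities for $R'$ show that the second and first tensor factors of $\Theta'_{\beta_i}$ satisfy, respectively,
\[
\Delta'(x)=x\otimes1+q^{\beta_i}\otimes x,\qquad \Delta'(y)=y\otimes q^{-\beta_i}+1\otimes y .
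\]
The solutions $x$ of weight $\beta_i$ form a saturated submodule whose reduction lies in $\g_{\beta_i}$, so this submodule has rank at most one. The same holds for $y$. Since $\Theta'_{\beta_i}\equiv\hbar\,\theta f_i\otimes\theta e_i\pmod{\hbar^2}$, we get
\begin{equation}\label{eq:newgen}
\Theta'_{\beta_i}=(q-q^{-1})F'_i\otimes E'_i,\qquad E_i'\equiv\theta e_i,\quad F'_i\equiv\theta f_i\pmod\hbar ,
\end{equation}
with $E_i',F_i'$ skew-primitive as above. The relation $R'\Delta'(E_i')=\Delta'^{\,\op}(E'_i)R'$ reads
\begin{equation}\label{eq:ThetaE}
\Theta'\,(E'_i\otimes1+q^{\beta_i}\otimes E'_i)=(E'_i\otimes1+q^{-\beta_i}\otimes E'_i)\,\Theta'.
\end{equation}
Taking the terms whose second factor has weight $\beta_j$, we find that $E'_i,F'_j$ satisfy the commutation relation in \eqref{eq:U}, with $\beta_i$ in place of $\alpha_i$.

\emph{Step 3: Serre relations.}
Let $\widetilde\U$ be defined like $\U$ but without Serre relations. By Step 2, the assignment $h\mapsto\theta h$, $E_i\mapsto E_i'$, $F_i\mapsto F_i'$ defines a bialgebra map $\tilde\psi\colon\widetilde\U\to(\U,\Delta')$. Suppose that $\tilde\psi(x)\neq0$ for some $x\in\ker(\widetilde\U^+\to\U^+)$, of minimal weight $\mu$. By (U1), the elements $[F_j,x]$ and $\Delta(x)-x\otimes1-q^\mu\otimes x$ lie in the ideals generated by kernel elements of smaller weight. So $\tilde\psi(x)$ is skew-primitive and commutes with all $F_j'$. Dividing by a power of $\hbar$ and reducing, we obtain a nonzero element of $\g_{\theta\mu}$ which commutes with all $\theta f_j$. This contradicts \eqref{eq:contragredient}. The same argument applies to $\widetilde\U^-$. Hence $\tilde\psi$ descends to a map $\psi$ on $\U$, which is bijective because $\psi\equiv\theta\pmod\hbar$.

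\emph{Step 4: the $R$-matrix.}
Write $(\psi\otimes\psi)(R)=q^{\Omega_0}\Theta''$. This is also an $R$-matrix for $\Delta'$ supported in $Q'$. Suppose $\Theta'_\mu\ne\Theta''_\mu$ with $\mu$ minimal, and write the difference as $\hbar^kD$ with $D\not\equiv0$. By the coproduct identities, both factors of $D$ are primitive modulo $\hbar$. By \eqref{eq:ThetaE}, $D$ commutes with every $E'_i\otimes1$. This again contradicts \eqref{eq:contragredient}, and \eqref{eq:twist} follows.

Finally, the second factor of $R^\psi$ lies in $\PP$ by (U2). So does the first, because $R^\psi=(\id\otimes\psi^{-1})(R')$ and $R'\in\PP\otimes\U$.
\end{proof}

\section{A comodule algebra with a tensor $K$-matrix}\label{sec:comodule}

In this section we construct the universal algebra of coefficients for $K$-matrices which lie in $\PP$, and we compute its limit at $q=1$.

\subsection{$K$-matrices with coefficients}
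Let $B$ be a superalgebra. In $B\otimes\U\otimes\cdots\otimes\U$, subscripts refer only to the copies of $\U$.

\begin{definition}
A \emph{$K$-matrix with coefficients in $B$} is an even element $K\in B\otimes\U$ such that $(\id\otimes\epsilon)K=1$ and
\begin{equation}\label{eq:K}
(\id\otimes\Delta)(K)=J_{12}\,K_2\,R^\psi_{12}\,K_1 .
\end{equation}
Its \emph{dressing} is $L(K)=R^\psi_{10}K_1R_{01}\in B\otimes\U\otimes\U$, where the two copies of $\U$ are labelled $0$ and $1$.
\end{definition}

By \eqref{eq:twist} and (U2),
\begin{equation}\label{eq:DeltaRpsi}
(\Delta\otimes\id)R^\psi=J_{12}R^\psi_{23}R^\psi_{13}J_{12}^{-1},\qquad(\id\otimes\Delta)R^\psi=R^\psi_{13}R^\psi_{12}.
\end{equation}

\begin{lemma}\label{lem:dress}
Let $K$ be a $K$-matrix and $L=L(K)$. Put $R^{\psi\psi}=(\psi\otimes\psi)(R)$.
\begin{enumerate}
\item $K$ solves the reflection equation
\begin{equation}\label{eq:RE}
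K_0R^\psi_{10}K_1R_{01}=R^{\psi\psi}_{10}K_1R^\psi_{01}K_0 .
\end{equation}
Equivalently, $K_0L=(\id\otimes\psi\otimes\id)(L)K_0$.
\item $L$ is a $K$-matrix with coefficients in $B\otimes\U$.
\item $(\id\otimes\Delta\otimes\id)(L)=R^\psi_{10'}L_{01}R_{0'1}$, where $\Delta$ splits the factor $0$ into $0,0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), substitute \eqref{eq:K} into $R\Delta(K)=\Delta^{\op}(K)R$ and use the second identity in \eqref{eq:twist}. For (2), use \eqref{eq:DeltaRpsi} and the Yang--Baxter equation:
\begin{align*}
(\id\otimes\id\otimes\Delta)(L)&=J_{12}R^\psi_{20}K_2\big(R^\psi_{10}R^\psi_{12}R_{02}\big)K_1R_{01}\\
&=J_{12}\big(R^\psi_{20}K_2R_{02}\big)R^\psi_{12}\big(R^\psi_{10}K_1R_{01}\big).
\end{align*}
Part (3) follows from the coproduct identities for $R$ and $R^\psi$.
\end{proof}

\subsection{The algebra $\OO$}
Let $\OO=\Hom_{\C[[\hbar]]}(\PP,\C[[\hbar]])$, with the topology of pointwise convergence. For the moment $\OO\otimes W$ means $\Hom(\PP,W)$. Let $\KK\in\OO\otimes\PP$ be the canonical element, so that $(\id\otimes f)(\KK)=f$ for $f\in\OO$.

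\begin{proposition}\label{prop:O}
There is a unique continuous product on $\OO$ for which $\KK$ is a $K$-matrix, and it is associative with unit $\epsilon$. The formula $(\varrho\otimes\id)(\KK)=L(\KK)$ defines a coaction $\varrho\colon\OO\to\OO\otimes\U$ which is an algebra homomorphism, and
\begin{equation}\label{eq:intertwine}
\KK\,\varrho(a)=(\id\otimes\psi)\big(\varrho(a)\big)\,\KK\qquad(a\in\OO).
\end{equation}
\end{proposition}

\begin{proof}
To give a continuous product on $\OO$ is to give the element $\KK_2\KK_1$ of $\OO\otimes\PP\otimes\PP$. Since $J,R^\psi\in\PP\otimes\PP$, the right side of \eqref{eq:K} is obtained from $\KK_2\KK_1$ by a linear operator on $\PP\otimes\PP$. This operator is the identity modulo $\hbar$, so \eqref{eq:K} determines the product. Applying $\epsilon$ to either factor shows that $\epsilon$ is a unit.

Expand $(\Delta\otimes\id)\Delta(\KK)$ and $(\id\otimes\Delta)\Delta(\KK)$ by \eqref{eq:K} and \eqref{eq:DeltaRpsi}. The Yang--Baxter equation for $R_\bu$ gives $(\Delta\otimes\id)(J)J_{12}=(\id\otimes\Delta)(J)J_{23}$. Hence both expansions equal
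\[
(\Delta\otimes\id)(J)J_{12}\;\KK_3R^\psi_{23}R^\psi_{13}\KK_2R^\psi_{12}\KK_1,
\]
with the two possible bracketings of the product in $\OO$. This expression is an invertible operator applied to $\KK_3(\KK_2\KK_1)$ or to $(\KK_3\KK_2)\KK_1$. So the product is associative.

The factor $1$ of $L(\KK)$ lies in $\PP$, so $\varrho$ is well defined. Parts (2), (3) and (1) of Lemma~\ref{lem:dress} say respectively that $\varrho$ is multiplicative, that it is coassociative, and that \eqref{eq:intertwine} holds.
\end{proof}

The algebra $\OO/\hbar\OO=U(\fp)^*$ is the supercommutative algebra of formal power series on $\fp$, and the commutator in $\OO$ induces a Poisson bracket on it. Expanding \eqref{eq:RE} to first order in $\hbar$ and evaluating at $1\in\PP$ gives
\begin{equation}\label{eq:poisson}
\hbar^{-1}(\KK_0\KK_1-\KK_1\KK_0)\big|_{1}\equiv\pi\pmod\hbar .
\end{equation}
Thus $\pi$ is the value of the Poisson tensor at the origin. Similarly, $\varrho(f)-f\otimes1$ is divisible by $\hbar$, and if the differential of $f$ is $\xi^\flat|_\fp$, then
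\begin{equation}\label{eq:rho1}
\hbar^{-1}\big(\varrho(f)-f\otimes1\big)\big|_{1}\equiv\tau^\sharp(\xi)\pmod\hbar .
\end{equation}

\subsection{Cartan elements}
The adjoint action of $\h^\theta$ on $\PP$ defines weights on $\OO$. The product respects them, because $J$ and $R^\psi$ commute with $\Delta(\h^\theta)$.

\begin{lemma}\label{lem:cartan}
For $\lambda\in\h^*$ there is an even $\phi_\lambda\in\OO$ of weight zero, vanishing at $1$ and with differential $h_\lambda^\flat|_\fp$, such that
\[
\varrho(\phi_\lambda)=\phi_\lambda\otimes1+\tfrac\hbar2\,1\otimes h_{\lambda+\theta\lambda}.
\]
If $\theta\lambda=-\lambda$, then $\phi_\lambda$ is central. If $\theta\lambda=\lambda$, then $\hbar^{-1}\ad\phi_\lambda$ acts on each weight vector by the value of its weight on $h_\lambda$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector of the Verma module of weight $\lambda$, and let $f_\lambda(x)$ be the coefficient of $v$ in $xv$, for $x\in\PP$. We compute $\varrho(f_\lambda)$ by letting the factor $1$ of $R^\psi_{10}\KK_1R_{01}$ act on $v$. The element $R_{01}$ contributes $q^\lambda$. The weights of $\PP v$ have the form $\lambda-\nu$, with $\nu\ge0$ of degree $0$. The first factor of a term of $R^\psi$ has weight $-\theta\mu$ with $\mu\ge0$. If $\mu\neq0$, this weight either has positive degree or equals $-\mu$, so it cannot equal $\nu$. Hence only the Cartan part of $R^\psi$ contributes, and
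\[
\varrho(f_\lambda)=f_\lambda\otimes q^{\lambda+\theta\lambda}.
\]
Modulo any power of $\hbar$, $f_\lambda(x)$ is polynomial in $\lambda$, and $f_0=\epsilon$. Take $\phi_\lambda=\frac{d}{ds}f_{s\lambda}\big|_{s=0}$. The last two assertions follow from \eqref{eq:intertwine} with $a=\phi_\lambda$.
\end{proof}

\subsection{Specialization}
From now on we extend scalars to $\C[[t]]$, where $t^2=\hbar$, and complete $t$-adically. For an even $2$-cocycle $\sigma$ on $\fk$, let $U_\sigma(\fk)$ be the twisted enveloping algebra. It has generators $X_\xi$, linear in $\xi\in\fk$, and relations $[X_\xi,X_\eta]=X_{[\xi,\eta]}+\sigma(\xi,\eta)$. Fix a homogeneous weight basis $\{\xi_a\}$ of $\fk$, and write $X_a=X_{\xi_a}$.

\begin{proposition}\label{prop:A}
There are a topologically free $\U$-comodule superalgebra $(\A,\varrho)$ and a continuous homomorphism $\OO\to\A$ with the following properties. The image $\KK\in\A\otimes\PP$ of the canonical element satisfies \eqref{eq:K}, \eqref{eq:intertwine} and $(\varrho\otimes\id)\KK=L(\KK)$. Moreover:
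\begin{enumerate}
\item $\A=\Cl_d\otimes\A'$, and $\A'/t\A'\cong U_\sigma(\fk)$ for some $\sigma$.
\item Modulo $t$, $\varrho(c)\equiv c\otimes1$ for $c\in\Cl_d$, and $\varrho(X_\xi)\equiv X_\xi\otimes1+1\otimes\xi$.
\item For suitable odd generators $Y_1,\dots,Y_d$ of $\Cl_d$,
\[
\KK\equiv1+t\sum_bY_b\otimes w_b+\hbar\Big(\sum_aX_a\otimes v_a+w\Big)\pmod{t^3}.
\]
Here $w\in\Cl_d\otimes U(\fp)$, and the $w_b\in\fp_\one$ are linearly independent and killed by all $\xi_a^\flat$. The $v_a\in\fp$ are dual to the $\xi_a^\flat$.
\item $\A'$ is graded by $\h^\theta$-weights, compatibly with the grading of $\fk$. For $h\in\h^\theta$ there is $\hat h\in\A'$, congruent to $X_h$ plus a constant, such that $\ad\hat h$ acts on weight vectors by the value of their weight on $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Coordinates.} Choose an $\h^\theta$-stable complement $W\subset\g_\one$ to $\fk\oplus\fa\oplus\fu$ in $\g$. The map $\xi\mapsto\xi^\flat|_\fp$ identifies $\fk\oplus\fa\oplus W$ with $\fp^*$. Lift the $\xi_a$, and a weight basis of $W$, to homogeneous elements $x_a,y_b\in\OO$ which vanish at $1$ and are defined over $\C[[\hbar]]$. Let $z_c=\phi_{\lambda_c}$, where the $h_{\lambda_c}$ form a basis of $\fa$. The $z_c$ are central and coinvariant by Lemma~\ref{lem:cartan}. The ordered monomials in these elements, with odd variables occurring at most once, form a topological basis of $\OO$, because they do so modulo $\hbar$.

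\emph{Rescaling.} Give $t$ and the $y_b$ order $1$, and give the $x_a$ and $z_c$ order $2$. Let $\OO^{\ge n}$ be the closed span of the ordered monomials of order at least $n$, powers of $t$ included. A commutator of two coordinates has the form $\hbar P$, with $P$ defined over $\C[[\hbar]]$. By \eqref{eq:poisson} and Lemma~\ref{lem:pi}, the following hold.
\begin{itemize}
\item For $[y_b,y_{b'}]$, the element $P$ is even, so it is a complex constant modulo $\OO^{\ge2}$. These constants form a nondegenerate symmetric matrix.
\item For $[x_a,y_b]$, the element $P$ has no constant term modulo $\hbar$, so $P\in\OO^{\ge1}$.
\item For $[x_a,x_{a'}]$ we have $P\in\OO^{\ge2}$. Indeed, $\{x_a,f\}$ and $\{x_{a'},f\}$ vanish at the origin for all $f$. By the Jacobi identity, so does $\{\{x_a,x_{a'}\},y_b\}$. Hence $P$ has neither a constant term nor a term linear in $y$, modulo $\hbar$.
\end{itemize}
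So commuting two coordinates never lowers the order. Each commutator carries a factor $\hbar$, so the process of reordering a product converges, and $\OO^{\ge m}\OO^{\ge n}\subset\OO^{\ge m+n}$.

Let $\widetilde\A$ be the $t$-adic completion of $\sum_nt^{-n}\OO^{\ge n}$. It has a topological basis of ordered monomials in
\[
\tilde X_a=x_a/\hbar,\qquad\tilde Y_b=y_b/t,\qquad Z_c=z_c/\hbar .
\]
Put $\A=\widetilde\A/(Z_c)$. It is topologically free on the monomials in $\tilde X,\tilde Y$. Since $\varrho(f)\equiv f\otimes1\pmod\hbar$, the coaction preserves the filtration and passes to $\A$. By \eqref{eq:rho1} and Lemma~\ref{lem:pi},
\begin{equation}\label{eq:rhoX}
\varrho(\tilde Y_b)\equiv\tilde Y_b\otimes1,\qquad\varrho(\tilde X_a)\equiv\tilde X_a\otimes1+1\otimes\xi_a\pmod t .
\end{equation}
The canonical element is $\sum_mm\otimes m^*$, where $m$ runs over the ordered monomials and $\{m^*\}$ is the dual basis of $\PP$. Since $m$ is divisible in $\A$ by $t$ to the power of its order, this sum converges in $\A\otimes\PP$. The identities for $\KK$ carry over from $\OO$.

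\emph{Splitting.} Modulo $\hbar$, the $\tilde Y_b$ satisfy the relations of $\Cl_d$. The superalgebra $\Cl_d$ is separable, since $\Cl_d\otimes\Cl_d^{\op}\cong\End(\Cl_d)$. Hence the $\tilde Y_b$ lift to exact Clifford generators $Y_b\equiv\tilde Y_b\pmod\hbar$ of the same weights, and $\A=\Cl_d\otimes\A'$, where $\A'$ is the supercommutant of $\Cl_d$.

Modulo $t$, the operator $\ad\tilde X_a$ preserves the span of the $Y_b$. So it agrees on $\Cl_d$ with $\ad Q_a$ for some $Q_a\in\Cl_d$ of the same weight. Put $X_a=\tilde X_a-Q_a\in\A'/t\A'$. The ordered monomials in the $X_a$ form a basis of $\A'/t\A'$. The commutator $[X_a,X_{a'}]$ lies in $\Cl_d+\sum_{a''}\C X_{a''}$ and supercommutes with $\Cl_d$. It therefore has the form $X_\zeta+\text{constant}$. Applying \eqref{eq:rhoX} gives $\zeta=[\xi_a,\xi_{a'}]$. This proves (1) and (2).

The terms of $\sum m\otimes m^*$ of order at most $2$ give (3), because $m^*$ is primitive modulo $\hbar$ when $m$ is linear.

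For (4), let $h=h_\lambda\in\h^\theta$. The element $\phi_\lambda$ is even and vanishes at $1$, so it lies in $\OO^{\geq2}$, and $\phi_\lambda/\hbar\in\A$. By Lemma~\ref{lem:cartan}, $\ad(\phi_\lambda/\hbar)$ is the weight derivation. On $\Cl_d$ this derivation is inner, say $\ad Q$ with $Q\in\Cl_d$. Put $\hat h=\phi_\lambda/\hbar-Q\in\A'$. Modulo $t$, the element $\hat h-X_h$ is coinvariant, and so it is a constant by (2).
\end{proof}

\section{The Clifford counit}\label{sec:counit}

To embed $\A$ in $\Cl_d\otimes\U$ we need a homomorphism $\A'\to\C[[t]]$. A general deformation of $U_\sigma(\fk)$ has none; a Weyl algebra is an example. In this section we show that the obstructions vanish.

\subsection{Real forms}
Assume $\theta^2=\delta$. Then $\fk=\fs\oplus\fz$ is a Lie algebra, reductive in $\g_\zero$, with semisimple part $\fs$ and centre $\fz$. The invariant form is nondegenerate on $\fk$, and we use it to identify $S(\fk)$ with $\C[\fk]$. Let $p_n(\xi)=\operatorname{tr}_{\bar V}(\xi^n)$. This is the ordinary trace, not the supertrace.

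\begin{lemma}\label{lem:central}
For each $n\ge1$ there is a central element $c_n\in\A'$ whose image $\bar c_n\in U_\sigma(\fk)$ has filtration degree at most $n$ and has symbol $p_n$ in degree $n$.
\end{lemma}

\begin{proof}
The automorphism $\psi^2\delta$ fixes $\h$ and is the identity modulo $\hbar$. So $V$ and its twist by $\psi^2\delta$ are two deformations of $\bar V$ with the same weights. Each is generated by a highest weight vector and becomes simple after inverting $\hbar$. They are therefore isomorphic, by a map which is the identity modulo $\hbar$. Thus there is an even $u\in\End(V)$ such that $u\,\psi^2(x)=xu$ for $x\in\U$, and $u$ is congruent modulo $\hbar$ to the parity operator $\delta_V$. By \eqref{eq:intertwine}, the element
\[
\MM=(1\otimes u)\,(\id\otimes\psi)(\KK)\,\KK\in\A\otimes\End(V)
\]
commutes with $\varrho(\A)$.

Let $\{\xi^a\}$ be the basis of $\fk$ dual to $\{\xi_a\}$. In Proposition~\ref{prop:A}(3) we have $v_a+\theta v_a=2\xi^a$, because this element lies in $\fk$ and $(v_a,\xi_{a'})=\delta_{aa'}$. Hence
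\[
\MM\equiv(1\otimes\delta_V)\Big(1+t\gamma+\hbar\Big(2\sum_aX_a\otimes\xi^a+w'\Big)\Big)\pmod{t^3},
\]
where $\gamma\in\Cl_d\otimes\g_\one$ and $w'\in\Cl_d\otimes\End(\bar V)$. Since $1\otimes\delta_V$ anticommutes with $\gamma$, the term of order $t$ cancels in $\MM^2$. So $N=(\MM^2-1)/4\hbar$ lies in $\A\otimes\End(V)$ and commutes with $\varrho(\A)$. Modulo $t$,
\[
N\equiv\sum_aX_a\otimes\xi^a+w'',\qquad w''\in\Cl_d\otimes\End(\bar V).
\]

An element of $\A\otimes\End(V)$ which commutes with $\varrho(\A)$ is an endomorphism of the $\A$-bimodule $\A\otimes V$. Its partial quantum supertrace over $V$ is an endomorphism of the bimodule $\A$, that is, a central element. The quantum supertrace exists because the square of the antipode is conjugation by some $q^\nu$, and it reduces to the supertrace modulo $\hbar$. Let $c_n$ be the partial quantum supertrace of $\MM N^n$. It is even and central, so it lies in $\A'$. The factor $\delta_V$ in $\MM$ turns the supertrace into the ordinary trace, and the symbol of $\bar c_n$ in degree $n$ is $p_n$.
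\end{proof}

\begin{theorem}\label{thm:rigid}
If $\theta^2=\delta$, then $\A'\cong U(\fk)[[t]]$.
\end{theorem}

\begin{proof}
As $\bar V$ is faithful and $\fk$ is reductive in $\gl(\bar V)$, the common zeros of the $p_n$ in $\fk$ are the nilpotent elements of $\fs$.

By Whitehead's lemmas we may shift the $X_\xi$ by constants so that $\sigma\in\Lambda^2\fz^*$. Let $z\in\fz$, and let $\zeta\in\fz$ be dual to $\sigma(z,\cdot)$. The derivation $\ad X_z$ lowers the filtration degree by one and acts on symbols as the derivative along $\zeta$. It kills $\bar c_n$. So $p_n$ is invariant under translation by $\zeta$, and $p_n(\zeta)=p_n(0)=0$ for all $n$. Therefore $\zeta=0$. Thus $\sigma=0$ and $\A'/t\A'=U(\fk)$.

Since $H^2(\fs,U(\fk))=0$, the inclusion of $\fs$ lifts to a Lie algebra homomorphism $\fs\to\A'$. Let $\mathcal Z$ be the centralizer of its image. Since $H^1(\fs,U(\fk))=0$, the algebra $\mathcal Z$ is a flat deformation of $U(\fk)^\fs$, which is the centre $Z$ of $U(\fk)$. It contains the $c_n$.

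By the first paragraph, $S(\fk)^\fk$ is finite over the subalgebra generated by the $p_n$. Hence the domain $Z$ is finite over the subalgebra generated by the $\bar c_n$. Suppose that $\mathcal Z$ is not commutative, and let $k$ be maximal with $[\mathcal Z,\mathcal Z]\subset t^k\mathcal Z$. Then $t^{-k}[\cdot,\cdot]$ induces a nonzero biderivation of $Z$ which kills every $\bar c_n$. This is impossible: in characteristic zero, a derivation of a domain vanishes if it vanishes on a subring over which the domain is integral.

So $\mathcal Z$ is commutative. Lifting a basis of $\fz$ to $\mathcal Z$ gives a homomorphism $U(\fk)[[t]]\to\A'$. It is an isomorphism modulo $t$, and hence an isomorphism.
\end{proof}

\subsection{Involutions}

\begin{proposition}\label{prop:involution}
If $\theta^2=1$, then there is a homomorphism $\A'\to\C[[t]]$.
\end{proposition}

\begin{proof}
Let $h\in\h^\theta$, and let $\xi\in\fk$ commute with $\h^\theta$. Lift $X_\xi$ to an element $a_\xi\in\A'$ of weight zero. By Proposition~\ref{prop:A}(4),
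\begin{equation}\label{eq:exact}
[\hat h,a_\xi]=0 .
\end{equation}
Modulo $t$ this says that $\sigma(h,\xi)=0$. By Lemma~\ref{lem:cocycle}, $\sigma$ is a coboundary. After shifting the $X_\xi$ we have $\A'/t\A'=U(\fk)$, and the augmentation is a homomorphism $\chi_1\colon\A'\to\C$.

Suppose $\chi_1$ has been lifted to a homomorphism $\chi_n\colon\A'\to\C[t]/(t^n)$. Choose an even $\C[[t]]$-linear lift $\tilde\chi$ with values in $\C[t]/(t^{n+1})$. The obstruction to lifting $\chi_n$ is the class of the Hochschild cocycle $t^{-n}\big(\tilde\chi(ab)-\tilde\chi(a)\tilde\chi(b)\big)$ in $HH^2(U(\fk),\C)\cong H^2(\fk)$. As a Lie superalgebra cocycle it is
\[
\sigma_n(\xi,\eta)=t^{-n}\tilde\chi([a_\xi,a_\eta]),
\]
where $a_\xi,a_\eta$ are any lifts of $X_\xi,X_\eta$. By \eqref{eq:exact}, $\sigma_n$ satisfies the hypothesis of Lemma~\ref{lem:cocycle}. So $\chi_n$ lifts, and we pass to the limit.
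\end{proof}

\subsection{$\imath$Quantum supergroups}
In both cases $\A'$ has a character. Tensoring it with the identity of $\Cl_d$ gives a homomorphism
\[
\chi\colon\A\longrightarrow\Cl_d[[t]],
\]
which we call a \emph{Clifford counit}. Define
\[
K=(\chi\otimes\id)(\KK),\qquad\iota=(\chi\otimes\id)\varrho\colon\A\to\Cl_d\otimes\U,\qquad\Ui=\iota(\A).
\]

\begin{theorem}\label{thm:main}
Let $\theta$ satisfy \eqref{eq:theta}. Then $K$ is a $K$-matrix with coefficients in $\Cl_d$, and $K\equiv1\pmod t$. The map $\iota$ is injective, and $\Ui$ is a closed saturated subalgebra of $\Cl_d\otimes\U$ with reduction $\Cl_d\otimes U(\fk)$. Moreover $(\id\otimes\Delta)(\Ui)\subset\Ui\otimes\U$, and $Ka=(\id\otimes\psi)(a)K$ for $a\in\Ui$.
\end{theorem}

\begin{proof}
Apply $\chi$ to \eqref{eq:K}, to Proposition~\ref{prop:A}(3) and to \eqref{eq:intertwine}. This gives the assertions about $K$. By Proposition~\ref{prop:A}(2), $\iota$ reduces modulo $t$ to the map given by $c\mapsto c\otimes1$ and $X_\xi\mapsto1\otimes\xi+\chi(X_\xi)$. By the PBW theorem this map is injective, with image $\Cl_d\otimes U(\fk)$. So $\iota$ is injective with closed saturated image. Coassociativity gives $(\id\otimes\Delta)\iota=(\iota\otimes\id)\varrho$, which is the coideal property.
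\end{proof}

Together with Lemma~\ref{lem:dress}(1), this proves Theorem~\ref{th:A}. Note that $(\iota\otimes\id)(\KK)=L(K)$.

\begin{corollary}\label{cor:real}
Assume $\theta^2=\delta$, and let $S$ be a simple $\Cl_d$-supermodule.
\begin{enumerate}
\item There is an isomorphism $\Ui\cong(\Cl_d\otimes U(\fk))[[t]]$ which is the identity modulo $t$.
\item Suppose $\fk$ is semisimple, and let $V'$ be any $\U$-module which is free of finite rank over $\C[[t]]$. Then the $\Ui$-module $S\otimes V'$ corresponds under (1) to $(S\otimes V'/tV')[[t]]$. So it is completely reducible over $\C((t))$, with the classical multiplicities.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:rigid} and~\ref{thm:main}. For (2), finite-dimensional modules over $\Cl_d\otimes U(\fk)$ are semisimple, so their formal deformations are trivial.
\end{proof}

\section{Coefficients of the $K$-matrix}\label{sec:coefficients}

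In this section we show that the coefficients of $K$ can be taken algebraic in $q$, and that they cannot be taken in a smaller superalgebra.

\subsection{Algebraic $K$-matrices}
Assume that $\alpha$ is rational if $\g=D(2,1;\alpha)$. Normalize the form to be rational on the rational span $\h^*_{\mathbb Q}$ of the weights of $V$; this span is $\theta$-stable. Let $\F$ be the algebraic closure of $\C(q)$ in $\C((t))$. The ring $\Aa=\F\cap\C[[t]]$ is a henselian discrete valuation ring, with uniformizer $(q-1)^{1/2}$ and completion $\C[[t]]$. Let $\U_\F$ be the $\F$-algebra generated by the $E_i$, the $F_i$ and the $q^\mu$ with $\mu\in\h^*_{\mathbb Q}$. Each $\Theta_\mu$ lies in $\U_\F\otimes\U_\F$, and $V$ has a basis in which the generators act by matrices over $\Aa$.

\begin{lemma}
The automorphism $\psi$ can be chosen so that $\psi(\U_\F)\subset\U_\F$.
\end{lemma}

\begin{proof}
We use the notation of the proof of Proposition~\ref{prop:twist}. For $j\in I_\bu$ we can take $E'_j,F'_j$ to be complex multiples of $E_j,F_j$, since $\Delta'=\Delta$ on $\U_\fl$. Now let $i\in I_\circ$, and put $N=R'R_\bu^{-1}=J^{-1}R_{21}$. The Cartan factors of $J^{-1}$ and $R_{21}$ cancel, so each weight component of $N$ is a finite sum of products of the flipped $\Theta_\mu$. By Step 1, $N$ is supported in $Q'$, and its part of degree $0$ is $1$. As $\beta_i$ is indecomposable in $Q'$, we get
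\[
\Theta'_{\beta_i}=q^{-\Omega_0}N_{\beta_i}q^{\Omega_0}\in\U_\F\otimes\U_\F .
\]
So the two factors in \eqref{eq:newgen} can be chosen in $\U_\F$.
\end{proof}

Fix such a $\psi$. A \emph{$K$-matrix on the tensor powers of $V$} is a sequence of even elements $K^{(n)}\in\Cl_d\otimes\End(V^{\otimes n})$, with $K^{(0)}=1$, such that:
\begin{enumerate}
\item[(i)] $K^{(m+n)}=J\,K^{(n)}_2R^\psi K^{(m)}_1$ on $V^{\otimes m}\otimes V^{\otimes n}$;
\item[(ii)] for each $n$, a single element of $\Cl_d\otimes\U[t^{-1}]$ acts as $K^{(m)}$ for all $m\le n$.
\end{enumerate}
By (ii), such a sequence acts naturally on all subquotients of sums of tensor powers. The specialization of a subalgebra of $\Cl_d\otimes\U_\F$ is the reduction modulo $t$ of its intersection with $\Cl_d\otimes\U$.

\begin{theorem}\label{thm:algebraic}
There is a $K$-matrix $(K^{(n)})$ on the tensor powers of $V$, with coefficients in $\Cl_d\otimes\Aa$, such that $K^{(1)}$ is congruent modulo $t^3$ to the action of $K$. Let $\Ui_\F$ be generated over $\F$ by the matrix coefficients of
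\[
L=R^\psi_{10}K^{(1)}_1R_{01}\in(\Cl_d\otimes\U_\F)\otimes\End(V).
\]
Then $\Ui_\F$ is a right coideal, $K^{(n)}a=(\id\otimes\psi)(a)K^{(n)}$ for $a\in\Ui_\F$, and the specialization of $\Ui_\F$ is $\Cl_d\otimes U(\fk)$.
\end{theorem}

\begin{proof}
By (i), each $K^{(n)}$ is a polynomial function of $K^{(1)}$, with coefficients in $\Aa$. The image of $\U[t^{-1}]$ in $\bigoplus_{m\le n}\End(V^{\otimes m})[t^{-1}]$ is spanned by the image of $\U_\F$, because the $q^\mu$ separate weights. So (i) and (ii) form a system of polynomial equations over $\F$ in the finitely many coordinates of $K^{(1)}$. By Hilbert's basis theorem it is equivalent to a finite system. The action of $K$ is a solution over $\C[[t]]$. Greenberg's theorem \cite{Gr66} states that a solution over the completion of a henselian discrete valuation ring of characteristic zero can be approximated, to any order, by solutions over the ring itself. This gives $(K^{(n)})$. Note that $K^{(n)}\equiv1\pmod t$ for all $n$.

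By (ii), $K^{(n+1)}$ commutes with the braiding of $V^{\otimes n}$ and $V$. So the proof of Lemma~\ref{lem:dress}(1) applies and gives the intertwining property. Lemma~\ref{lem:dress}(3) gives the coideal property.

By Proposition~\ref{prop:A}(3),
\[
L\equiv1+t\sum_bY_b\otimes1\otimes w_b+\hbar\,(1\otimes\tau+\tilde w)\pmod{t^3},
\]
with $\tilde w\in\Cl_d\otimes1\otimes\End(\bar V)$. Since $\bar V$ is faithful, the coefficients of $(L-1)/(q-1)^{1/2}$ show that the specialization contains each $Y_b$. For $\xi\in\fk$, extend $\xi^\flat$ to a linear function on $\End(\bar V)$. It kills the $w_b$ and sends $\tau$ to $\xi$. Applying it to $(L-1)/(q-1)$, we see that the specialization contains $1\otimes\xi$. So it contains $\Cl_d\otimes U(\fk)$.

Conversely, let $a\in\Ui_\F$ have reduction $\bar a$. Apply the intertwining property to the first component of $(\id\otimes\Delta)(a)\in\Ui_\F\otimes\U_\F$, and reduce modulo $t$. Since $U(\g)$ acts faithfully on $\bigoplus_n\bar V^{\otimes n}$, the element $(\id\otimes\Delta)(\bar a)$ is fixed by $\id\otimes\theta\otimes\id$. Identify $U(\g)$ with the coalgebra $S(\g)$ by symmetrization, and choose a $\theta$-eigenbasis of $\g$. The component of the coproduct in $\g\otimes S(\g)$ consists of the partial derivatives. So the derivatives of $\bar a$ with respect to the non-fixed basis vectors vanish, and $\bar a\in\Cl_d\otimes U(\fk)$.
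\end{proof}

\subsection{Necessity of the Clifford algebra}

\begin{theorem}\label{thm:necessary}
Let $\U$ be the quantum supergroup of an arbitrary Borel subalgebra, and let $\psi$ be any automorphism of $\U$ congruent to $\theta$ modulo $\hbar$. Let $M\ne0$ be a finite-dimensional superspace. Suppose an even element $K\in(\End(M)\otimes\End(\bar V))[[t]]$, with $K\equiv1\pmod t$, solves \eqref{eq:RE} on $V\otimes V$. Then $M$ is a module over $\Cl_{d'}$, where $d'$ is the rank of the odd part of $\pi$. We have
\[
d'\ge\tfrac12\dim\g_\one-\dim\fk_\one ,
\]
and $d'=d$ in Satake position.
\end{theorem}

\begin{proof}
Write $K=1+t\gamma+\cdots$. The coefficient of $t^2$ in \eqref{eq:RE} is
\[
\gamma_0\gamma_1-\gamma_1\gamma_0=1\otimes\pi .
\]
Extend the odd linear functions on $\g$ to $\End(\bar V)$ and apply them to $\gamma$. We obtain odd operators on $M$ whose anticommutators are given, up to sign, by $\pi$. So $M$ is a $\Cl_{d'}$-module. By Lemma~\ref{lem:pi}, $d'=\dim\g_\one-\dim\fk_\one-\dim(\ker\tau^\sharp)_\one$, and $(\ker\tau^\sharp)_\one\subset\n^+_\one$. Both assertions about $d'$ follow.
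\end{proof}

For a real form, $\fk_\one=0$, so $d'>0$ and $M$ cannot be one-dimensional. If also $\fl_\one=0$, then $d=\frac12\dim\g_\one$, and the rank in Theorem~\ref{th:A} is the least possible over all Dynkin diagrams.

\section{Split real forms}\label{sec:split}

In this section $\theta$ is the Chevalley automorphism, given by $h\mapsto-h$, $e_i\mapsto-f_i$ and $f_i\mapsto-(-1)^{p(i)}e_i$, where $p(i)$ is the parity of $\alpha_i$. Every Borel subalgebra containing $\h$ is in Satake position. We have $I_\bu=\varnothing$, $J=q^{\Omega_0}$ and $d=\frac12\dim\g_\one$. We show that $\Ui$ has generators of the familiar shape, with one additional term.

\begin{proposition}
We have $K\in\Cl_d\otimes\U^+$ and $L(K)=\sum_{\mu\ge0}L_\mu$, with $L_\mu\in(\Cl_d\otimes\U)\otimes\U^+_\mu$. The coefficients of all $L_\mu$ are polynomials over $\C((t))$ in the elements
\[
B_i=F_i+\va_iE_iq^{-\alpha_i}+\kappa_iq^{-\alpha_i}\qquad(i\in I).
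\]
Here $\va_i\in\C[[\hbar]]^\times$, and $\kappa_i\in\Cl_d((t))$ has parity $p(i)$. If $\alpha_i$ is isotropic, then
\[
B_i^2=\kappa_i^2=\frac{\va_i}{q-q^{-1}}.
\]
\end{proposition}

\begin{proof}
Now $\PP=\U^0\U^+$. Let $\mathrm{pr}\colon\PP\to\U^0$ be the Hopf projection, and view $K^0=(\id\otimes\mathrm{pr})K$ as a function on $\h^*$. By \eqref{eq:K}, $K^0(\lambda+\mu)=K^0(\mu)K^0(\lambda)$. Its derivative at $0$ vanishes, because every $\phi_\lambda$ maps to zero in $\A$. So $K^0=1$. Applying $\mathrm{pr}$ to the second copy of $\PP$ in \eqref{eq:K} gives $(\id\otimes\id\otimes\mathrm{pr})(\id\otimes\Delta)K=K\otimes1$. This means that $K\in\Cl_d\otimes\U^+$. The same argument applies to $L(K)$, whose Cartan part is $q^{-\Omega_0}q^{\Omega_0}=1$.

Put $c=q-q^{-1}$ and write $K=1+c\sum_i\kappa_i\otimes E_i+\cdots$. The element $q^{\alpha_i}E_i$ satisfies the equation for $F_i'$ in Step 2 of Proposition~\ref{prop:twist}. Hence $\psi(F_i)=s_iq^{\alpha_i}E_i$ for a unit $s_i$. Multiplying out $R^\psi_{10}K_1R_{01}$ gives $L_{\alpha_i}=cB_i\otimes E_i$, where $\va_i$ is a unit, and $\va_i=-s_i$ if $\alpha_i$ is isotropic.

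Take the component of weight $(\mu-\alpha_i,\alpha_i)$ in \eqref{eq:K} for $L(K)$. It expresses the $i$th skew derivative of $L_\mu$ through $B_iL_{\mu-\alpha_i}$ and $L_{\mu-2\alpha_i}$. By (U1), the skew derivatives are jointly injective on $\U^+_\mu$ for $\mu>0$. The generation statement follows by induction on $\mu$.

If $\alpha_i$ is isotropic, then $\U^+_{2\alpha_i}=0$. The component of weight $(\alpha_i,\alpha_i)$ in \eqref{eq:K} is then
\[
0=(c^2\kappa_i^2+cs_i)\otimes q^{\alpha_i}E_i\otimes E_i,
\]
so $\kappa_i^2=\va_i/c$. The term $\kappa_iq^{-\alpha_i}$ anticommutes with the other two terms of $B_i$. Its square cancels the Cartan element in \eqref{eq:obstruction}, which leaves $B_i^2=\va_i/c$.
\end{proof}

\begin{example}
For $\g=\gl(1|1)$ we have $\fk=0$ and $d=1$. The universal $K$-matrix is
\[
K=1+(q-q^{-1})\,\kappa\otimes E,\qquad\kappa^2=\frac{\va}{q-q^{-1}},
\]
and $\Ui$ is the rank one Clifford algebra generated by $tB$. Thus the split isotropic node does have an $\imath$quantum supergroup. It has no homomorphism to the ground ring, which is why it cannot be realized as a coideal subalgebra of $\U$.
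\end{example}

\end{document}
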